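\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[The $D_4$ lattice and toric lifting property]{The $D_4$ lattice and toric lifting property for pseudomanifolds with a few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    Let $K$ be a piecewise linear sphere of dimension $n-1$ with at most $n+4$ vertices.
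    Choi, Jang, and Vall\'ee showed, by means of a computer classification, that every group of coordinate sign changes acting freely on the real moment-angle complex $\R\cZ_K$ comes from a subtorus acting freely on the moment-angle complex $\cZ_K$.
    We give a short proof that needs neither a classification nor a computer, and that applies to all weak pseudomanifolds.
    Its ingredients are Hadamard's inequality in the root lattice $D_4$ and an averaging argument on the bases of $\Z_2^4$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
For an $(n-1)$-dimensional simplicial complex $K$ on $[m]=\{1,\ldots,m\}$, the \emph{moment-angle complex} and the \emph{real moment-angle complex} are
$$
    \cZ_K \coloneqq \bigcup_{\sigma\in K}\{z\in (D^2)^m \mid |z_i|=1 \text{ for all } i\notin\sigma\}
    \quad\text{and}\quad
    \R\cZ_K\coloneqq \cZ_K\cap\R^m,
$$
where $D^2\subset\C$ is the closed unit disk.
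The torus $T^m=(S^1)^m$ acts on $\cZ_K$ coordinatewise.
We write $\Z_2=\Z/2\Z$, and embed $\Z_2^m$ in $T^m$ by $h\mapsto((-1)^{h_1},\ldots,(-1)^{h_m})$, so that it acts on $\R\cZ_K$ by sign changes.

Quotients by freely acting subtori of $T^m$ and subgroups of $\Z_2^m$ include, respectively, the quasitoric manifolds and the small covers of Davis and Januszkiewicz \cite{DJ1991}; see \cite{BP2002}.
If a subtorus $\widetilde H$ acts freely on $\cZ_K$, then $H=\widetilde H\cap\Z_2^m$ acts freely on $\R\cZ_K$, and we say that $H$ is \emph{induced} by $\widetilde H$.
For a general complex, some freely acting subgroups are not obtained in this way \cite{Ayzenberg2014}.
For piecewise linear (PL) spheres, the question was formulated in \cite{CJV2025}.

\begin{problem}\label{problem}
    If $K$ is a PL~sphere, does every subgroup of $\Z_2^m$ that acts freely on $\R\cZ_K$ arise from a subtorus that acts freely on $\cZ_K$?
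\end{problem}

For subgroups of the largest possible rank $m-n$, this is L\"u's \emph{toric lifting problem}, recorded in \cite{CP2016}.
Choi and Jang \cite{CJ2026} recently constructed a polytopal counterexample.
When $m\leq n+4$, however, the answer is affirmative by a theorem of Choi, Jang, and Vall\'ee \cite[Theorem~1.1]{CJV2025}.
Their proof, which is the only one we know of, first reduces the problem to finitely many cases by toric wedge induction.
It then uses the computer classification of the $3153$ colorable seeds with $m-n=4$ from \cite{CJV2024}, and settles the last twenty-two cases by a computer search.

The purpose of this paper is to prove their theorem by hand.
We call $K$ a \emph{weak pseudomanifold} if all its facets have $n$ vertices and each face with $n-1$ vertices lies in exactly two facets.
Every PL~sphere is a weak pseudomanifold, and no other property of spheres will be needed.

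\begin{restatable}{theorem}{main}\label{thm:main}
    Suppose that $K$ is a PL~sphere, or more generally a weak pseudomanifold, of dimension $n-1$ on $[m]$, and that $m\leq n+4$.
    If a subgroup $H\subset\Z_2^m$ acts freely on $\R\cZ_K$, then $H$ is induced by a subtorus of $T^m$ that acts freely on $\cZ_K$.
\end{restatable}

The rank $r$ of such a subgroup is at most $m-n\leq4$.
In Section~\ref{sec:r3}, we translate the theorem into linear algebra and recall the known argument for $r\leq3$.
For $r=4$, we must lift the vectors of $V\cong\Z_2^4$ to a lattice so that the bases of $V$ in a certain family $\cB$, described in Section~\ref{sec:prelim}, become lattice bases.
This is done in two steps.
For any splitting $V=P\oplus Q$ into two-dimensional subspaces, the lattice $D_4$ lifts at once all bases that are not contained in $P\cup Q$ (Section~\ref{sec:D4}).
For some splitting, no member of $\cB$ is contained in $P\cup Q$ (Section~\ref{sec:counting}).

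The plan of fixing one lift of all vectors of $\Z_2^4$, and then moving its exceptional bases away from $\cB$ by a linear automorphism, is taken from \cite[Theorem~6.1]{CJV2025}.
There it is applied to the lift by $\{0,1\}$-vectors, for spheres with fewer than $168$ facets.
Another close result is due to Choi, Guan, Jang, and L\"u \cite[Lemma~3.5]{CGJL2026}, who checked by a determinant computation that the bases within any $13$ nonzero vectors of $\Z_2^4$ can be lifted simultaneously.
What we add is the lift to $D_4$, which gives their lemma without computation, and the averaging argument for $14$ and $15$ vectors.
None of the results just quoted is used in our proof.

\section{The case $r\leq3$}\label{sec:r3}
Let $K$ be an $(n-1)$-dimensional simplicial complex on $[m]$.
A \emph{cofacet} of $K$ is the complement in $[m]$ of a facet.
Fix a subgroup $H\subset\Z_2^m$ of rank $r$ that acts freely on $\R\cZ_K$, and put
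$$
    V\coloneqq\Hom(H,\Z_2)\cong\Z_2^r,\qquad \mu\colon[m]\to V,\quad \mu(i)(h)\coloneqq h_i.
$$
When $r=m-n$, the map $\mu$ is known as a \emph{mod~$2$ dual characteristic map}.
A \emph{lift} of $\mu$ consists of a lattice $\Lambda\cong\Z^r$, an identification $\Lambda/2\Lambda=V$, and a map $\widetilde\mu\colon[m]\to\Lambda$ reducing to $\mu$, such that $\widetilde\mu(C)$ generates $\Lambda$ for every cofacet $C$.
We need the following form of the standard criterion for freeness (cf.\ \cite{BP2002}).

\begin{proposition}\label{prop:free}
    With the notation above, the following hold.
    \begin{enumerate}
        \item For every cofacet $C$, the set $\mu(C)$ spans $V$. In particular, $r\leq m-n$.
        \item If $\mu$ has a lift, then $H$ is induced by a subtorus that acts freely on $\cZ_K$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    (1) An element $h\in H$ annihilated by $\mu(C)$ fixes the point of $\R\cZ_K$ whose coordinates are $1$ on $C$ and $0$ elsewhere.
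    Hence $h=0$.

    (2) Consider the torus $T=\Hom(\Lambda,S^1)$ and the homomorphism
    $$
        \iota\colon T\to T^m,\qquad \iota(\chi)=\bigl(\chi(\widetilde\mu(1)),\ldots,\chi(\widetilde\mu(m))\bigr).
    $$
    For each $z\in\cZ_K$, there is a cofacet $C$ with $z_i\neq0$ for all $i\in C$.
    If $\iota(\chi)$ fixes $z$, then $\chi$ is trivial on the generating set $\widetilde\mu(C)$, so $\chi=1$.
    Thus $\iota$ is injective, and the subtorus $\iota(T)$ acts freely.
    The elements of order at most two in $T$ are the characters of $\Lambda/2\Lambda=V$, namely $v\mapsto(-1)^{v(h)}$ for $h\in H$.
    Since $\iota$ sends this character to $((-1)^{h_1},\ldots,(-1)^{h_m})$, we have $\iota(T)\cap\Z_2^m=H$.
\end{proof}

The next statement and its proof by $\{0,1\}$-vectors are those of \cite[Theorem~2.2]{CJV2025}; see also \cite{CP2016}.

\begin{proposition}\label{prop:r3}
    If $r\leq3$, then $\mu$ has a lift.
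\end{proposition}

\begin{proof}
    Identify $V$ with $\Z^r/2\Z^r$, and let $\widetilde\mu(i)$ be the $\{0,1\}$-vector representing $\mu(i)$.
    For each cofacet $C$, Proposition~\ref{prop:free}(1) gives $r$ vectors in $\widetilde\mu(C)$ with odd determinant.
    The expansion of this determinant has at most three terms of each sign.
    It could equal $\pm3$ only if $r=3$ and all nine entries were $1$, in which case it vanishes.
    Hence it is $\pm1$.
\end{proof}

\section{The case $r=4$: Preliminaries}\label{sec:prelim}
Assume now that $K$ is a weak pseudomanifold and $r=m-n=4$.
By Proposition~\ref{prop:free}(1), $\mu$ maps each cofacet bijectively onto a basis of $V$; bases are always regarded as unordered sets.
Define
\begin{equation}\label{eq:family}
    E\coloneqq\mu([m])\setminus\{0\}\quad\text{and}\quad \cB\coloneqq\{\mu(C)\mid C\text{ is a cofacet of }K\}.
\end{equation}
Taking complements in the definition of a weak pseudomanifold, we see that every $5$-subset of $[m]$ contains either zero or two cofacets.
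This property passes to $E$, even if $\mu$ is not injective.
The argument is an elementary form of the observation that repeated values of $\mu$ come from wedges and suspensions \cite{CP2017,CJV2025}.

\begin{lemma}\label{lem:image}
    Every $5$-subset of $E$ contains either zero or two members of $\cB$.
\end{lemma}

\begin{proof}
    Let $C$ be a cofacet, and suppose that $\mu(i)=\mu(j)$ with $i\in C$ and $j\neq i$.
    Then $j\notin C$, so $C\cup\{j\}$ contains a second cofacet.
    This cofacet contains $j$, hence not $i$, and therefore equals $(C\setminus\{i\})\cup\{j\}$.
    By repeating such exchanges, we find that a $4$-subset of $[m]$ is a cofacet if and only if its image belongs to $\cB$.

    Given a $5$-subset $X\subset E$, choose a $5$-subset of $[m]$ that is mapped onto $X$.
    The cofacets in it correspond bijectively to the members of $\cB$ in $X$.
\end{proof}

\section{Lifting to the $D_4$ lattice}\label{sec:D4}
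Let $V$ be a four-dimensional vector space over $\Z_2$.
By a \emph{splitting} of $V$, we mean a decomposition $V=P\oplus Q$ with $\dim P=\dim Q=2$.
The union $P\cup Q$ contains exactly nine bases of $V$, each formed by two of the three nonzero vectors of $P$ and two of the three nonzero vectors of $Q$.
We lift all the other bases by choosing a shortest vector in each class of $D_4/2D_4$.
The lattice and its short vectors are classical \cite[Chapter~4]{CS1999}.

\begin{proposition}\label{prop:D4}
    For every splitting $V=P\oplus Q$, there are a lattice $\Lambda\cong\Z^4$, an identification $\Lambda/2\Lambda=V$, and a choice of representatives $\ell\colon V\to\Lambda$ such that $\ell(B)$ generates $\Lambda$ for every basis $B$ of $V$ with $B\not\subset P\cup Q$.
\end{proposition}

\begin{proof}
    Let $\Lambda=D_4=\{x\in\Z^4\mid x_1+x_2+x_3+x_4\text{ is even}\}$, which has index $2$ in $\Z^4$.
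    Consider the zero vector, the twelve \emph{roots} $e_i\pm e_j$ with $1\leq i<j\leq4$, and
    $$
        u_1=(1,1,1,1),\qquad u_2=(1,1,1,-1),\qquad u_3=u_1-u_2=(0,0,0,2).
    $$
    Congruence modulo $2\Z^4$ divides these sixteen vectors into the eight pairs $\{0,u_3\}$, $\{u_1,u_2\}$, and $\{e_i+e_j,e_i-e_j\}$.
    Within each pair, the difference has the form $\pm2e_j\notin2\Lambda$.
    Hence the sixteen vectors represent the sixteen classes of $\Lambda/2\Lambda$, and this defines $\ell$.
    The classes of
    $$
        \{0,\ u_1,\ u_2,\ u_3\}\quad\text{and}\quad\{0,\ e_1-e_2,\ e_2-e_3,\ e_1-e_3\}
    $$
    form a splitting of $\Lambda/2\Lambda$.
    We identify $\Lambda/2\Lambda$ with $V$ so that they become $P$ and $Q$, respectively.

    Let $B\not\subset P\cup Q$ be a basis of $V$.
    Since $\ell(B)$ is a basis modulo $2\Lambda$, it generates a sublattice of $\Lambda$ of odd index
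    $$
        d=\tfrac12\,|\det\ell(B)|,
    $$
    where the determinant is taken in the coordinates of $\Z^4$.
    It suffices to show that $d<3$.
    If $\ell(B)$ contains at most one of $u_1,u_2,u_3$, then Hadamard's inequality gives
    $$
        d\leq\tfrac12\cdot2\cdot(\sqrt2)^3=\sqrt8<3.
    $$

    Otherwise, since $u_1,u_2,u_3$ are dependent, $\ell(B)$ consists of two of them and two roots $x,y$.
    Any two of $u_1,u_2,u_3$ generate the same group, so
    $$
        d=\tfrac12\,|\det(x,y,u_1,u_3)|=|\det(x',y',\mathbf 1)|,
    $$
    where a prime denotes deletion of the last coordinate and $\mathbf 1=(1,1,1)$.
    As $B\not\subset P\cup Q$, we may assume that $x\notin\ell(Q)$.
    Then $x=e_i\pm e_4$ or $x=e_i+e_j$ with $i,j\leq3$, and so $x'=e_k$ or $x'=\mathbf 1-e_k$ for some $k$.
    By Hadamard's inequality again,
    \[
        d=|\det(e_k,y',\mathbf 1)|\leq1\cdot\sqrt2\cdot\sqrt3<3.\qedhere
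    \]
\end{proof}

\begin{remark}
    Some exceptional bases are unavoidable.
    No choice of representatives lifts all bases of $\Z_2^4$ \cite{Ayzenberg2014}, or even all bases within a given set of $14$ nonzero vectors \cite[Proposition~5.2]{CGJL2026}.
\end{remark}

\section{Proof of the main theorem}
We now assemble the proof, leaving its counting step to the last section.
\main*

\begin{proof}
    By Proposition~\ref{prop:free}, we have $r\leq m-n\leq4$, and it suffices to find a lift of $\mu$.
    Proposition~\ref{prop:r3} provides one if $r\leq3$.
    Suppose that $r=m-n=4$, and let $E$ and $\cB$ be as in \eqref{eq:family}.
    By Lemma~\ref{lem:image} and Proposition~\ref{prop:counting} below, there is a splitting $V=P\oplus Q$ such that $\mu(C)\not\subset P\cup Q$ for every cofacet $C$.
    If $\ell$ is the map given by Proposition~\ref{prop:D4} for this splitting, then $\ell\circ\mu$ is a lift of $\mu$.
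\end{proof}

\section{The counting step}\label{sec:counting}

\begin{proposition}\label{prop:counting}
    Let $V\cong\Z_2^4$, let $E\subset V\setminus\{0\}$, and let $\cB$ be a family of bases of $V$ contained in $E$.
    Suppose that every $5$-subset of $E$ contains either zero or two members of $\cB$.
    Then there is a splitting $V=P\oplus Q$ such that $P\cup Q$ contains no member of $\cB$.
\end{proposition}

\begin{proof}
    If $|E|\leq13$, let $P$ be spanned by two distinct nonzero vectors outside $E$, and let $Q$ be any complement.
    Then $|P\cap E|\leq1$, so no basis in $P\cup Q$ lies in $E$.

    Now let $|E|\geq14$, and suppose for a contradiction that $P\cup Q$ contains a member of $\cB$ for every splitting.
    Write $N(X)$ for the number of members of $\cB$ contained in $X$.
    Let $G\subset\GL(V)$ be the stabilizer of $E$, let $\Omega$ be a $G$-orbit of bases, to be specified below, and put $\delta=|\cB\cap\Omega|/|\Omega|$.
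    For each $B\in\Omega$, the proportion of elements $g\in G$ with $gB\in\cB$ is $\delta$.
    Hence, if $X\subset E$ contains exactly $k$ bases and all of them belong to $\Omega$, then
    \begin{equation}\label{eq:average}
        \frac1{|G|}\sum_{g\in G}N(gX)=k\delta.
    \end{equation}
    In each of the two remaining cases, we apply \eqref{eq:average} to two sets and obtain incompatible bounds on~$\delta$.

    \smallskip
    \noindent\textbf{Case 1: $|E|=15$.}
    Here $G=\GL(V)$, and $\Omega$ is the set of all bases.
    For a splitting $V=P\oplus Q$, arrange the nine bases in $X=(P\cup Q)\setminus\{0\}$ in a $3\times3$ array, with rows indexed by the omitted vector of $P$ and columns by the omitted vector of $Q$.
    Each row or column lists all the bases in a $5$-subset of $E$, so it contains zero or two members of $\cB$.
    By assumption, some column contains a member, hence two, and the rows through these contain two members each.
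    Thus $N(X)\geq4$.
    This holds for every splitting, so \eqref{eq:average} gives $\delta\geq4/9$.

    On the other hand, for a basis $\{a,b,c,d\}$, the $5$-set
    $$
        Y=\{a,\ b,\ c,\ d,\ a+b+c+d\}
    $$
    contains five bases, and $N(gY)\leq2$ for all $g\in G$.
    Hence $\delta\leq2/5<4/9$, a contradiction.

    \smallskip
    \noindent\textbf{Case 2: $|E|=14$.}
    Let $p$ be the nonzero vector outside $E$, so that $G$ is the stabilizer of $p$.
    Extend $p$ to a basis $\{p,a,b,c\}$, and let $\Omega$ be the orbit of $\{a,a+p,b,c\}$.
    It consists of all bases in which some two vectors have sum $p$.
    Consider the following $5$-subsets of $E$:
    $$
        X=\{a,\ a+p,\ b,\ c,\ b+c\}\quad\text{and}\quad Y=\{a,\ a+p,\ b,\ b+p,\ c\}.
    $$
    The set $X$ contains three bases, obtained by omitting one of its last three vectors.
    The set $Y$ contains four bases, obtained by omitting one of its first four vectors.
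    All of these bases belong to $\Omega$.

    For $P=\langle p,a\rangle$ and $Q=\langle b,c\rangle$, we have $gX=(gP\cup gQ)\cap E$ for every $g\in G$.
    By assumption, $gX$ therefore contains a member of $\cB$, and hence two.
    Thus \eqref{eq:average} gives $\delta=2/3$.
    But $N(gY)\leq2$ for all $g\in G$, so $\delta\leq2/4<2/3$, a contradiction.
\end{proof}

\end{document}
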